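\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}
\newcommand{\dproblem}[3]{\par\medskip\noindent\hspace{1em}%
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
\multicolumn{2}{@{}l}{#1}\\ Input: & #2\\ Problem: & #3
\end{tabular}\par\medskip\noindent}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\polyt}{\textnormal{P}}
\newcommand{\np}{\textnormal{NP}}
\newcommand{\pspace}{\textnormal{PSPACE}}
\newcommand{\smp}{\textnormal{SMP}}
\newcommand{\Solve}{\textnormal{SOLVE}}
\newcommand{\Word}{\textnormal{WORD}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
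\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\gH}{\mathrel{\mathcal{H}}}
\newcommand{\leR}{\le_{\mathcal{R}}}
\newcommand{\leL}{\le_{\mathcal{L}}}
\newcommand{\leJ}{\le_{\mathcal{J}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prm}[thm]{Problem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\title[A dichotomy for subpower membership]{A dichotomy for the subpower membership problem for all finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subpower membership problem $\smp(S)$ of a finite semigroup $S$ is to decide whether a tuple lies in the subsemigroup of $S^n$ generated by other given tuples. We prove that $\smp(S)$ is in \polyt{} or \np-hard for every finite semigroup $S$, according to a decidable algebraic criterion. If $S$ is regular, or if all its subgroups are solvable, then $\smp(S)$ is in \polyt, \np-complete, or \pspace-complete. In particular there is a \polyt/\np-complete dichotomy for completely regular semigroups. For arbitrary $S$ we obtain the same three cases, with nondeterministic quasipolynomial time as the upper bound in the middle case.
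\end{abstract}

\maketitle

\section{Introduction}

Generators can describe a subalgebra of a direct power much more concisely than a list of its elements. How useful such a description is depends on the cost of testing membership. This leads to the \emph{subpower membership problem} of a fixed finite algebra $S$, which goes back to Willard (see \cite{BKMS}):
\dproblem{$\smp(S)$}{$A\subseteq S^n$, $b\in S^n$}{Does $b$ belong to the subalgebra $\gen A$ generated by $A$?}
For groups it is in \polyt{} by the stabilizer chain method \cite{FHL}.

Bulatov, Kozik, Mayr, and Steindl \cite{BKMS} began the study of this problem for semigroups. They showed that it is always in \pspace, and that for a commutative semigroup it is in \polyt{} or \np-complete. The tractable commutative semigroups are the ideal extensions of Clifford semigroups by nilpotent semigroups. Steindl proved \polyt/\np-complete dichotomies for bands \cite{Bands} and for combinatorial Rees matrix semigroups, and a trichotomy for the latter with an identity adjoined \cite{Pspace}. The complexity for completely regular semigroups was left open in \cite[Problem~6.2]{BKMS} and \cite[Problem~6.1]{Bands}. Both papers also ask whether $\smp(S)$ is in \polyt, \np-complete, or \pspace-complete for every finite semigroup $S$.

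Our main result locates the boundary between \polyt{} and \np-hardness with no hypothesis on the semigroup. It involves a property that we call \emph{tameness} (Definition~\ref{dfn:tame}), which can be decided from the multiplication table.

\begin{thm}\label{thm:dichotomy}
Let $S$ be a finite semigroup. If $S$ is tame, then $\smp(S)$ is in \polyt. If not, then $\smp(S)$ is \np-hard.
\end{thm}

Our second result divides the hard cases. Let $\DS$ be the class of finite semigroups in which every regular element lies in a subgroup. The \emph{local submonoids} of $S$ are the monoids $eSe$ for idempotents $e\in S$. If they all belong to $\DS$, then $S$ is \emph{locally in} $\DS$. Tame semigroups have this property. Semigroups without it have a \pspace-complete \smp{} by a theorem of Steindl (see Theorem~\ref{thm:steindl}).

\begin{thm}\label{thm:upper}
Let $S$ be a finite semigroup that is locally in $\DS$. Then $\smp(S)$ can be solved in nondeterministic time $N^{O(\log N)}$ on inputs of size $N$. It is in \np{} if one of the following holds:
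\begin{enumerate}
\item all subgroups of $S$ are solvable;
\item all local submonoids of $S$ are regular.
\end{enumerate}
\end{thm}

Thus Steindl's sufficient condition for \pspace-completeness is also necessary, unless all of \pspace{} can be solved in nondeterministic quasipolynomial time. Moreover we obtain the following trichotomy.

\begin{clr}\label{clr:trichotomy}
Let $S$ be a finite semigroup that is regular or has only solvable subgroups. Then $\smp(S)$ is
\begin{enumerate}
\item in \polyt{} if $S$ is tame;
\item \np-complete if $S$ is locally in $\DS$ but not tame;
\item \pspace-complete if $S$ is not locally in $\DS$.
\end{enumerate}
For a completely regular semigroup the third case does not occur.
\end{clr}

This settles the problem on completely regular semigroups. It also covers all aperiodic semigroups and all semigroups with fewer than $60$ elements. We do not prove the trichotomy in full generality. The missing step is to replace $N^{O(\log N)}$ by a polynomial in Theorem~\ref{thm:upper}, and we reduce it to a question on finite groups (Problem~\ref{prm:dav}).

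Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. The closest earlier upper bound is due to Fleischer and Kufleitner \cite{FK}. Using straight-line programs, they put the intersection problem for the subclass $\mathbf{DO}$ of $\DS$ into \np, even when the monoids are part of the input, and they conjectured the same for $\DS$. Theorem~\ref{thm:dichotomy} is proved in Sections~\ref{sec:constraints} and~\ref{sec:general}. Our algorithm develops Steindl's idea of growing a prefix and a suffix of the target greedily \cite{Bands}. What remains is a constraint satisfaction problem over a group, of the kind studied by Feder and Vardi \cite{FV,Feder}. We solve it with the algorithm of Bulatov and Dalmau \cite{BD}.

We put $[n]:=\{1,\dots,n\}$. The $i$-th entry of a tuple $a$ is $a(i)$, and $X(i):=\{a(i)\mid a\in X\}$ for a set $X$ of tuples. Relations on $S$, including Green's relations, are applied to tuples coordinatewise.

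\section{Semigroups in $\DS$}\label{sec:ds}

Let $S$ be a finite semigroup and $E$ its set of idempotents. Fix a positive integer $\omega$ such that $x^\omega\in E$ for all $x\in S$. An element $x$ is a \emph{group element} if it lies in a subgroup, that is, if $x^{\omega+1}=x$. We then write $x^{-1}:=x^{2\omega-1}$.

We use Green's Lemma and the following standard facts without further mention (see \cite{Almeida,Howie}). Every product of $|S|$ elements lies in the ideal $SES$. If $x\gJ y$, then $x\leR y$ implies $x\gR y$, and dually. A $\mathcal J$-class that contains a product of two of its elements is regular. A $\mathcal J$-class that consists of group elements is a subsemigroup, and $xy\in R_x\cap L_y$ for all its elements $x,y$. Finally, for a group element $y$ we have $x\leR y$ iff $y^\omega x=x$. So this relation, like its dual, does not depend on the ambient semigroup.

\begin{dfn}
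For $x,y\in S$ write $x\preceq y$ if $x^\omega\leJ y$.
\end{dfn}

The next lemma is well known \cite{Almeida}.

\begin{lma}\label{lma:ds}
Let $S\in\DS$ and $x,y,z\in S$.
\begin{enumerate}
\item We have $x\preceq yz$ iff $x\preceq y$ and $x\preceq z$. The relation $\preceq$ is a preorder.
\item If $x$ is a group element, then $x\preceq y$ iff $xy\gR x$ iff $yx\gL x$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $e:=x^\omega$ and assume $e=ayb=czd$. We may take $a,c\in eS$ and $b,d\in Se$. Then $bay$ and $zdc$ lie in the $\mathcal J$-class of $e$, which is a subsemigroup. Hence $e\gJ bayzdc\leJ yz$. The converse is clear. In particular $x\preceq y$ implies $x\preceq y^\omega$, which gives transitivity. If $x$ is a group element and $x\preceq y$, then $xy\gJ x\gJ yx$ by (1). This yields (2).
\end{proof}

\begin{dfn}
A pair $(u,u')\in S\times S$ is \emph{safe} if $puq\gR p$ implies $pu'q\gR p$ for all $p\in S$ and $q\in S^1$.
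\end{dfn}

All pairs $(u,u)$ are safe. Replacing one factor at a time shows that a product of safe pairs is safe.

\begin{lma}\label{lma:safe}
If $S$ is locally in $\DS$, $e\in E$, and $x\in eSe$, then $(x,e)$ is safe.
\end{lma}

\begin{proof}
Assume $p=pxqr$ with $r\in S^1$, and let $t:=eqre$. Then $pe=pext$, and so $pe=pe(xt)^\omega$. Lemma~\ref{lma:ds} for $eSe$ gives $(xt)^\omega t\gR(xt)^\omega$. Hence $peqre=pet\gR pe\gR p$, and therefore $peq\gR p$.
\end{proof}

We also need two hardness results.

\begin{thm}[Steindl {\cite[Theorems 1.1 and 1.4]{Pspace}}]\label{thm:steindl}
Let $s$ be an element of a finite semigroup $S$ that is not a group element.
\begin{enumerate}
\item If $rs=st=s$ for some $r,t\in S$, then $\smp(S)$ is \np-hard.
\item If $sts=s$, $se=s$, and $te=t$ for some $t,e\in S$, then $\smp(S)$ is \pspace-complete.
\end{enumerate}
\end{thm}

Item (2) applies whenever some local submonoid $eSe$ is not in $\DS$.

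\section{Groups}\label{sec:groups}

The \emph{ordered Davenport constant} $\Dav(G)$ of a finite group $G$ is the least $m$ such that every sequence of $m$ elements of $G$ has a nonempty subsequence whose product, taken in the given order, is $1$ (see \cite{GJM}). It does not increase when we pass to a subgroup. Cutting a sequence into blocks shows that
\begin{equation}\label{eq:dav}
\Dav(G)\le \Dav(N)\,\Dav(G/N)\quad\text{for every normal subgroup $N$ of $G$.}
\end{equation}

\begin{lma}\label{lma:dav}
For a fixed finite group $G$ we have $\Dav(G^n)\le n^{O(\log n)}$. If $G$ is solvable, then $\Dav(G^n)$ is bounded by a polynomial in $n$.
\end{lma}

\begin{proof}
Olson \cite{Olson} proved $\Dav(\Z_p^n)=(p-1)n+1$ for primes $p$. Applying \eqref{eq:dav} along a composition series gives the solvable case. In particular $d(n):=\Dav(\Z_{|G|}^n)$ is polynomially bounded.

For arbitrary $G$ we use a comparison argument in the style of McDiarmid \cite{McD}. Let $\theta:=1/|G|$. Choose independent random subgroups $C_1,\dots,C_n,U_1,\dots,U_n$ of $G$ as follows. Each $C_i$ is generated by a uniformly random element. Each $U_i$ equals $G$ with probability $\theta$ and is trivial otherwise. We claim that for all $X\subseteq G^n$,
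\begin{equation}\label{eq:hybrid}
\Pr[X\text{ meets }C_1\times\dots\times C_n]\ \ge\ \Pr[X\text{ meets }U_1\times\dots\times U_n].
\end{equation}
Replace $U_i$ by $C_i$ for one $i$ at a time, and condition on the subgroups in the other coordinates. Let $Y$ be the set of $i$-th entries of those tuples in $X$ whose other entries lie in these subgroups. If $Y=\emptyset$ or $1\in Y$, the replacement changes nothing. Otherwise $U_i$ meets $Y$ with probability $\theta$, and $C_i$ meets $Y$ with probability at least $\theta$. This proves \eqref{eq:hybrid}.

Let $n':=\lfloor(1-\theta/2)n\rfloor$, and consider a sequence in $G^n$ that consists of $2|G|\,d(n)$ blocks of length $\Dav(G^{n'})$. The expected number of $i$ with $U_i=G$ is $\theta n$. So with probability at least $\theta/2$ this number is at least $\theta n/2$. In that event every block has a nonempty subsequence with product in $\prod U_i$. By \eqref{eq:hybrid}, any given block has a nonempty subsequence with product in $\prod C_i$ with probability at least $\theta/2$. Hence for some choice of the $C_i$ at least $d(n)$ blocks have such a subsequence. Since $\prod C_i$ embeds into $\Z_{|G|}^n$, some of these subsequences together have product $1$. Thus
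\[ \Dav(G^n)\le 2|G|\,d(n)\,\Dav(G^{n'}). \]
Iterating this $O(\log n)$ times gives the result.
\end{proof}

Next we compute maximal subgroups of subpowers. Let $\Delta$ be a digraph, possibly with loops and multiple edges, whose edges are labelled by elements of $S^n$. The \emph{value} $\overline w$ of a walk $w$ is the product of its labels. An empty walk has value $1$.

\begin{lma}\label{lma:generators}
Fix a finite semigroup $S$. Let $T\le S^n$ consist of the values of the nonempty closed walks at a vertex $v$ of $\Delta$. Let $k\in T$ be an idempotent such that $kTk$ is a group. From $\Delta,v,k$ one can compute in polynomial time closed walks $x_1,\dots,x_m$ at $v$ such that the elements $k\overline{x_j}k$ generate $kTk$.
\end{lma}

\begin{proof}
For a vertex $u$ let $P_u$ be the set of all pairs $(i,(k\overline p)(i))$, where $i\in[n]$ and $p$ is a walk from $v$ to $u$. This set has at most $n|S|$ elements and is found by a graph search in each coordinate. Let $\Gamma_u:=\prod_{(i,r)\in P_u}(kTk)(i)$. For a walk $x$ from $u$ to $v$ define $F(x)\in\Gamma_u$ by
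\[ F(x)(i,r):=r\,\overline x(i)\,k(i). \]
An edge $a$ from $u$ to $u'$ induces a homomorphism $\phi_a\colon\Gamma_{u'}\to\Gamma_u$ by $\phi_a(\gamma)(i,r):=\gamma(i,r\overline a(i))$. We have $F(ax)=\phi_a(F(x))$.

We maintain sets $X_u$ of walks from $u$ to $v$. At the start $X_v$ contains the empty walk and the other sets are empty. While there are an edge $a$ from $u$ to $u'$ and $x\in X_{u'}$ such that $F(ax)$ is outside the subgroup generated by $F(X_u)$, we add $ax$ to $X_u$. Each test is an instance of the \smp{} for a fixed group, the direct product of all subgroups of $S$. Each addition at least doubles a subgroup of some $\Gamma_u$. So the process takes polynomial time.

When it ends, induction on the length of $x$ shows that $F(x)$ lies in the subgroup generated by $F(X_u)$ for every walk $x$ from $u$ to $v$. Now take $u=v$ and project to the coordinates $(i,k(i))$.
\end{proof}

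A ternary operation $\mu$ is \emph{Mal'tsev} if $\mu(x,y,y)=x=\mu(y,y,x)$ for all $x,y$.

\begin{lma}\label{lma:maltsev}
Fix a finite semigroup $S$ and a word $\mu(x,y,z)$ that induces a Mal'tsev operation on each subgroup of $S$. Given generators of a subgroup $H$ of $S^n$ and sets $C_i\subseteq H(i)$ closed under $\mu$, one can in polynomial time find an element of $H\cap\prod_iC_i$ or determine that there is none.
\end{lma}

\begin{proof}
Embed all subgroups of $S$ into their direct product $G$, on which $\mu$ is Mal'tsev. A triple $(i,a,b)$ is \emph{witnessed} by two tuples if they agree before coordinate $i$ and have entries $a$ and $b$ at $i$. A \emph{compact representation} of $R\subseteq G^n$ consists of one pair of witnesses from $R$ for each triple witnessed in $R$. Bulatov and Dalmau \cite{BD} give a polynomial time procedure for the following task. If $R\subseteq G^n$ and $C\subseteq G$ are closed under $\mu$, it turns a compact representation of $R$ into one of $\{x\in R\mid x(i)\in C\}$.

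A triple $(i,a,b)$ is witnessed in $H$ iff there are $x,y\in H$ such that $x(i)=a$, $y(i)=a^{-1}b$, and $y$ is trivial before $i$. The witnesses are then $x$ and $xy$. So a stabilizer chain \cite{FHL} provides a compact representation of $H$. Apply the procedure for $i=1,\dots,n$.
\end{proof}

\section{Semigroups that are locally in $\DS$}\label{sec:upper}

In this section $S$ is locally in $\DS$, $\ell:=|S|$, and $G$ is the direct product of all subgroups of $S$. Put
\[ M:=(2n+1)\bigl(2n+\Dav(G^n)\bigr). \]
Given pairs $(u_1,u_1'),\dots,(u_m,u_m')$, we write $u:=u_1\cdots u_m$. For $X\subseteq[m]$ we let $u_X$ be the same product with $u_j$ replaced by $u'_j$ for all $j\in X$.

\begin{lma}\label{lma:switch}
For every sequence of $M^\ell$ safe pairs of elements of $S^n$ there is a nonempty $X$ such that $u_X=u$.
\end{lma}

\begin{proof}
Let $I$ be an ideal of $S$, possibly empty. Call a pair of tuples an \emph{$I$-pair} if it is safe and in each coordinate its two entries are equal or both in $I$. Let $J$ be a $\mathcal J$-class outside $I$ such that $I\cup J$ is an ideal. We claim that
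\begin{equation}\label{eq:step}
\text{for any $M$ $(I\cup J)$-pairs there is $X\ne\emptyset$ such that $(u,u_X)$ is an $I$-pair.}
\end{equation}
The lemma follows by applying \eqref{eq:step} to consecutive blocks at most $\ell$ times, descending from the ideal $S$ to $\emptyset$.

Consider any sequence of $(I\cup J)$-pairs. Fix a coordinate and suppress it from the notation. Let $Z:=\{j\mid u_j\in I\cup J\}$, so that $u_j'=u_j$ for $j\notin Z$. We make three observations.

(a) If $Z=\emptyset$, and in particular if $u\notin I\cup J$, then $u_X=u$ for all $X$.

(b) If $u\in I$, there are at most two indices such that $u_X\in I$ whenever $X$ avoids them. Take the endpoints of a shortest interval whose product is in $I$. It suffices to see that no interior index $j$ is in $Z$. Otherwise write this product as $pu_jq$. By minimality $u_j,pu_j,u_jq\in J$. Then $pu_j\gL u_j$, and so $pu_jq\gL u_jq\in J$, a contradiction.

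(c) Let $u\in J$, $Z\neq\emptyset$, and $j\notin\{\min Z,\max Z\}$. Then $u_{\{j\}}=u$, or $J$ is regular and $u_{\{j\}}\gH u$. Indeed, if $j\in Z$, then $u=pu_jq$ with $p,q,u_jq\in J$. So $J$ is regular. Safety gives $pu_j'q\gR p\gR u$, and then $pu_j'q\gL q\gL u$.

By (a)--(c), from each block of $2n+1$ pairs we obtain a pair $(u,u_{\{j\}})$ whose entries in every coordinate are equal, both in $I$, or $\mathcal H$-related in $J$. The last case occurs only if $J$ is regular. For \eqref{eq:step} it therefore suffices to treat a sequence of $2n+\Dav(G^n)$ pairs of this special kind.

Coordinates with $u\notin J$ are settled by (a) and (b), at the cost of excluding at most $2n$ indices. Consider a coordinate in which $u\in J$ and not all pairs have equal entries. Choose an idempotent $e\gR u$, and let $p_j:=u_1\cdots u_j$, with $p_0:=1$. If $u_j\ne u_j'$, then $u_j\gL p_j\gR e$. By Green's Lemma $p_{j-1}u_j'\gH p_j$, and
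\[ p_{j-1}u_j'=g_jp_j\quad\text{for some } g_j\in H_e. \]
Put $g_j:=e$ for all other $j$. Making the replacements from left to right, we get $u_X=(\prod_{j\in X}g_j)\,u$, with the product in increasing order. At least $\Dav(G^n)$ indices are still available. So some nonempty set $X$ of them makes this product the identity in all such coordinates simultaneously. This proves \eqref{eq:step}.
\end{proof}

\begin{thm}\label{thm:short}
For $A\subseteq S^n$, every element of $\gen A$ is a product of fewer than $\ell(|A|^\ell M^\ell+1)$ elements of $A$.
\end{thm}

\begin{proof}
Cut a word over $A$ of at least this length into blocks of length $\ell$. Some block $h$ occurs more than $m:=M^\ell$ times. So the word has the form $w_0hw_1h\cdots w_mhw_{m+1}$. In $S^n$ we can write $h=pq$ with $p=pe$ and $q=eq$ for an idempotent $e$. With $u_j:=qw_jp$ the word evaluates to $w_0p\,u_1\cdots u_m\,qw_{m+1}$. Deleting the factor $w_jh$ amounts to replacing $u_j$ by $e$. By Lemmas~\ref{lma:safe} and~\ref{lma:switch}, we can delete a nonempty set of these factors without changing the value.
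\end{proof}

For regular local submonoids we avoid the Davenport constant by compressing words. A \emph{straight-line program} is a sequence of terms, each of which is a generator or the product of two earlier terms. The Reachability Lemma of Babai and Szemer\'edi \cite{BS} states that every element of a finite group $H$ can be computed from any generating set with at most $(1+\log_2|H|)^2$ multiplications and inversions. In $S^n$ an inversion costs a bounded number of multiplications.

\begin{thm}\label{thm:slp}
Assume that all local submonoids of $S$ are completely regular. For $A\subseteq S^n$, every element of $\gen A$ is computed by a straight-line program over $A$ of length polynomial in $n$ and $|A|$.
\end{thm}

\begin{proof}
For every word $h$ of length $\ell$ over $A$, write $h=p_hq_h$ in $S^n$ with $p_h=p_he_h$ and $q_h=e_hq_h$ for an idempotent $e_h$. Form the digraph on these words that has, for all $h,h'$, an edge from $h$ to $h'$ labelled $q_hp_{h'}$. Then $h_0\cdots h_m=p_{h_0}\overline w\,q_{h_m}$ for the walk $w$ through $h_0,\dots,h_m$. A program over the edges for $w$ yields one over $A$ for $h_0\cdots h_m$. So it suffices to prove the following claim for $r=\ell$. It concerns digraphs with an idempotent $e_u\in S^n$ at each vertex $u$ such that edges from $u$ to $u'$ have labels in $e_uS^ne_{u'}$.

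\emph{Claim.} Let $w$ be a walk whose nonempty closed subwalks take at most $r$ values in each coordinate. Then some walk with the same endpoints and value uses only edges of $w$ and has a program whose length is, for fixed $r$, polynomial in $n$ and the size of the digraph.

We use induction on $r$. If $n=0$, a simple path will do. If $n>0$ and $r=0$, then $w$ itself is a simple path. Let $r>0$. Every walk is a simple path with a closed walk inserted at each vertex. Hence we may assume that $w$ is nonempty and closed at a vertex $v$. Discard all edges that $w$ does not use. Let $t:=\overline w$, and let $T$ be as in Lemma~\ref{lma:generators}. This semigroup is completely regular. We show
\begin{equation}\label{eq:minimal}
tx\gR t\quad\text{for all }x\in T.
\end{equation}
Let $p$ be a walk from $v$ to $u$, and let $q,q'$ be suffixes of $w$ that start at $u$. Write $w=w_1q'$. If $t\,\overline{pq}\gR t$, then $t\,\overline{pq}\,t=t\,\overline p\,\overline{qw_1}\,\overline{q'}\gR t$. By Lemma~\ref{lma:safe} we may delete the closed walk $qw_1$, and so $t\,\overline{pq'}\gR t$. Thus the property $t\,\overline{pq}\gR t$ depends only on $p$. It holds for the empty walk. It passes from $p$ to $pa$ for any edge $a$, since $q$ can be chosen to begin with $a$. Taking $p$ closed and $q$ empty gives \eqref{eq:minimal}. Consequently, for $k:=t^\omega$, the set $kTk$ is a group that contains $t$.

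For $i\in[n]$ let $w_i$ be the shortest nonempty prefix of $w$ with $\overline{w_i}(i)\gR t(i)$. No proper prefix of $w_i$ has a subwalk with value $t(i)$ in coordinate $i$. Write $w=x_0a_1x_1\cdots a_mx_m$, where $m\le n$ and $a_1,\dots,a_m$ are the last edges of the prefixes $w_i$. Apply the induction hypothesis to each $x_j$, keeping only those coordinates $i$ for which $w_i$ extends beyond $x_j$. Substituting the resulting walks, we obtain a closed walk $w'$ with a short program and $\overline{w'}\leR t$. By \eqref{eq:minimal} we have $\overline{w'}\gR t$.

Dually there is a closed walk $w''$ with a short program and $\overline{w''}\gL t$. Then $(w'w'')^\omega$ has value $k$. Now Lemma~\ref{lma:generators} gives short programs for generators of $kTk$, and the Reachability Lemma gives one for $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For the general bound and for (1), guess a product of the length given by Theorem~\ref{thm:short} and Lemma~\ref{lma:dav}, and evaluate it. In case (2) the local submonoids are completely regular, so we can guess a program as in Theorem~\ref{thm:slp}.
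\end{proof}

\section{Nilpotent extensions of completely regular semigroups}\label{sec:constraints}

In this section $Q$ is a finite semigroup in which the ideal generated by the idempotents consists of group elements. Then $Q\in\DS$, and we use Lemma~\ref{lma:ds} freely. We study a version of the \smp{} in which each coordinate has a set of admissible targets.

\begin{dfn}
A \emph{constraint} is a pair $(T,C)$ of a subsemigroup $T\le Q$ and a subset $C\subseteq T$. A set $\CC$ of constraints is \emph{closed} if the following hold for all $(T,C)\in\CC$.
\begin{enumerate}
\item[(C1)] If $T'\le T$, then $(T',C\cap T')\in\CC$.
\item[(C2)] If $e,t\in T$, $e$ is idempotent, and $e\preceq t$, then there are $(T,C'),(T,C'')\in\CC$ such that
\[ C'\cap eT=\{x\in eT\mid tx\in C\},\qquad C''\cap Te=\{x\in Te\mid xt\in C\}. \]
\end{enumerate}
\end{dfn}

\begin{dfn}\label{dfn:derived}
Let $\CC$ be closed. It has \emph{left markers} if there are $(T,C)\in\CC$, an idempotent $e\in T$, and $l_1,l_2\in eTe$ such that $l_il_j=l_i$ for all $i,j$, $l_1\in C$, and $l_2\notin C$. Let $\CC^\to$ be the set of all constraints
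\[ \bigl(T',\ \{x\in T'\mid xaTf\cap C\ne\emptyset\}\bigr) \]
with $(T,C)\in\CC$, $T'\le T$, $a,f\in T$, and $f$ idempotent. \emph{Right markers} and $\CC^\leftarrow$ are defined dually.

The \emph{descendants} of $\CC$ form the smallest collection that contains $\CC$ and has the following property. If a member $\mathcal D$ has left markers, then $\mathcal D^\to$ is a member. If $\mathcal D$ has right markers, then $\mathcal D^\leftarrow$ is a member.
\end{dfn}

The set $\CC^\to$ is again closed. Condition (C1) is clear. For the first half of (C2) replace $C$ by $C'$, and for the second half replace $a$ by $ta$. So all descendants are closed. There are only finitely many of them because $Q$ is finite.

\begin{dfn}\label{dfn:balanced}
A closed set $\CC$ is \emph{balanced} if the following conditions and their left-right duals hold. In (B1)--(B3), $(T,C)$ ranges over $\CC$, the elements $e,f$ range over the idempotents of $T$, and $D:=C\cap eTf$.
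\begin{enumerate}
\item[(B1)] If $g,g'\in eTe$ are idempotents such that $gT$ and $g'T$ meet $D$, then $gg'T$ meets $D$.
\item[(B2)] If $z,c\in D$ and $z\gJ c$, then $R_z\cap L_c$ meets $D$.
\item[(B3)] If $z,c\in D$ and $c\leL z$, then $(cz^{-1})^\omega z\in D$.
\item[(B4)] Some word $\mu(x,y,z)$ is Mal'tsev on all subgroups of $Q$ and preserves $C$ for all $(G,C)\in\CC$ in which $G$ is a group.
\end{enumerate}
\end{dfn}

We will use the following problem for algorithms.
\dproblem{$\Solve(\CC)$}{$B\subseteq Q^n$, idempotents $e,f\in B$, a set $Z\subseteq[n]$, and for each $i\in Z$ a constraint $(T_i,C_i)\in\CC$ with $B(i)\subseteq T_i$}{Find $z\in e\gen Bf$ with $z(i)\in C_i$ for all $i\in Z$, or report that there is no such \emph{solution}.}
For hardness we use a variant.
\dproblem{$\Word(\CC)$}{an alphabet $\Sigma$ with distinct letters $\alpha,\beta$; constraints $(T_i,C_i)\in\CC$ and homomorphisms $h_i\colon\Sigma^+\to T_i$ for $i\in[n]$ such that $h_i(\alpha),h_i(\beta)$ are idempotent; a list of subsets of $\Sigma$, called \emph{clauses}}{Is there $w\in\alpha\Sigma^*\beta$ that contains a letter of each clause and satisfies $h_i(w)\in C_i$ for all $i$?}
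Clauses that contain $\alpha$ or $\beta$ are always satisfied and may be omitted. We call $\CC$ \emph{hard} if $\Word(\CC)$ is \np-hard.

For disjoint $X,Y\subseteq\Sigma$, the condition \emph{$X$ before $Y$} means that $w$ contains a letter of $X$ that is not preceded by any letter of $Y$. Left markers express this condition: take the clause $X$, and map $X$ to $l_1$, $Y$ to $l_2$, and all other letters to $e$. Dually, right markers express \emph{$X$ after $Y$}. The next two lemmas describe what we gain from the absence and from the presence of markers.

\begin{lma}\label{lma:nomarkers}
Let $\CC$ be closed and without left markers. Let $(T,C)\in\CC$, let $e\in T$ be idempotent, and let $d,l\in eT$ with $l$ idempotent and $l\gL d$. Then $d\in C$ iff $ld\in C$.
\end{lma}

\begin{proof}
The elements $l_1:=d^\omega e$ and $l_2:=le$ lie in $eTe$ and satisfy $l_il_j=l_i$. Also $l_1d=d$ and $l_2d=ld$. By (C2), applied to $l_1\preceq d$, there is $(T,C'')\in\CC$ such that $l_j\in C''$ iff $l_jd\in C$. Since there are no left markers, $C''$ contains both or neither of $l_1,l_2$.
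\end{proof}

\begin{lma}\label{lma:derived}
Let $\CC$ be closed with left markers. If $\CC^\to$ is hard, then so is $\CC$.
\end{lma}

\begin{proof}
Consider an instance of $\Word(\CC^\to)$ whose $i$-th constraint arises from $(T_i,C_i)\in\CC$ and $a_i,f_i\in T_i$. Let $c_i:=h_i(\beta)a_i$, which is a group element. Add a letter $\#$, letters $(j,y)$ for $j\in[n]$ and $y\in T_j$, and a new final letter $\beta'$. Extend $h_i$ by
\[ h_i(\#):=c_i,\qquad h_i(\beta'):=f_i,\qquad
h_i((j,y)):=\begin{cases}c_i^\omega&\text{if }j<i,\\ y&\text{if }j=i,\\ f_i&\text{if }j>i.\end{cases} \]
Impose the constraints $(T_i,C_i)$. Require $\#$ before the other new letters, and $X$ before $\#$ for each original clause $X$.

If $w\beta$ solves the original instance, choose $y_i\in T_i$ with $h_i(w\beta)a_iy_if_i\in C_i$. Then $w\#(1,y_1)\cdots(n,y_n)\beta'$ solves the new instance. Conversely, a solution of the new instance has the form $w\#w'\beta'$, where $w\in\alpha\Sigma^*$ meets all original clauses. Its image under $h_i$ lies in $h_i(w\beta)a_iT_if_i$. So $w\beta$ solves the original instance.
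\end{proof}

We now show that a violation of any of (B1)--(B4) makes $\CC$ hard.

\begin{lma}\label{lma:B1}
A closed set $\CC$ that violates \textnormal{(B1)} is hard.
\end{lma}

\begin{proof}
Let $T,C,e,f,g,g'$ witness the violation. We reduce from SAT. The alphabet consists of $\alpha$, $\beta$, and the literals over the variables $v_1,\dots,v_n$. The clauses are those of the formula. It suffices to find constraints that accept every word $\alpha\lambda_1\cdots\lambda_n\beta$ with $\lambda_j\in\{v_j,\neg v_j\}$ and reject every word in $\alpha\Sigma^*\beta$ that contains two opposite literals.

First assume that $\CC$ has left markers. Let $P:=\{x\in T\mid xeTf\cap C\neq\emptyset\}$. Then $(T,P)\in\CC^\to$, and $P$ contains $e,g,g'$ but no element of $gg'T^1$. For each $j$ impose this constraint twice, mapping $(v_j,\neg v_j)$ once to $(g,g')$ and once to $(g',g)$, and all other letters to $e$. These constraints are as required. So $\CC^\to$ is hard, and Lemma~\ref{lma:derived} applies.

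Now assume that $\CC$ has no left markers. Choose $z\in gT\cap D$ and $c\in g'T\cap D$. We claim that no $d\in D$ satisfies $d\preceq z$ and $d\preceq c$. Otherwise $d\preceq gg'$, and $l:=(gg'd)^\omega$ is $\mathcal L$-related to $d$. Then $ld\in gg'T\cap D$ by Lemma~\ref{lma:nomarkers}, a contradiction.

For each $j$ impose $(T,C)$ under the following homomorphism. Map $v_j$ to $z$ and $\neg v_j$ to $c$. Map $\alpha$ and the literals of smaller index to $e$, and map $\beta$ and the literals of larger index to $f$. The words $\alpha\lambda_1\cdots\lambda_n\beta$ are sent to $z$ or $c$. Words that contain both $v_j$ and $\neg v_j$ are rejected by the claim.
\end{proof}

\begin{lma}\label{lma:B2}
A closed set $\CC$ that violates \textnormal{(B2)} is hard.
\end{lma}

\begin{proof}
Let $T,C,e,f,z,c$ witness the violation. Since $T\cap R_z\cap L_c\subseteq eTf$, the set $C$ is disjoint from $R_z\cap L_c$. For $l:=(zc)^\omega$ the elements $l,lc,zl$ all lie in $R_z\cap L_c$. By Lemma~\ref{lma:nomarkers} and its dual, $\CC$ has left and right markers. Put $z':=(zefz^\omega)^{-1}z$ and $c':=(cefc^\omega)^{-1}c$. Then
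\[ z'\gH z,\quad c'\gH c,\quad zefz'=z,\quad cefc'=c. \]

We reduce from 3SAT. The \emph{left} letters are $\alpha$ and the pairs $(\gamma,a)$, where $\gamma$ is a clause of the formula and $a$ is an assignment to its variables that satisfies it. The \emph{right} letters are $\beta$ and the pairs $(v,\epsilon)$ of a variable and a truth value. For every $\gamma$ require the set of letters $(\gamma,a)$ before the right letters. For every $v$ require $\{(v,0),(v,1)\}$ after the left letters. For every $\gamma$, every variable $v$ of $\gamma$, and $\epsilon\in\{0,1\}$, impose $(T,C)$ under the homomorphism $h_{\gamma,v,\epsilon}$ given by
\[ (\gamma,a)\mapsto\begin{cases}z&\text{if }a(v)=\epsilon,\\ c&\text{otherwise,}\end{cases}\qquad (v,\epsilon)\mapsto z',\qquad(v,1-\epsilon)\mapsto c'. \]
It sends all other left letters to $e$ and all other right letters to $f$.

A satisfying assignment selects one letter for each $\gamma$ and one for each $v$. List the former in a word $w_1$ and the latter in a word $w_2$. Each $h_{\gamma,v,\epsilon}$ sends $\alpha w_1\alpha\beta w_2\beta$ to $zefz'$ or $cefc'$. So this word is a solution.

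Conversely let $w$ be a solution. Let $(\gamma,a_\gamma)$ be its first letter that belongs to $\gamma$, and $(v,\epsilon_v)$ its last letter that belongs to $v$. Suppose $\epsilon:=a_\gamma(v)\ne\epsilon_v$. Then $h_{\gamma,v,\epsilon}(w)$ is a product in $e,f,z,c,z',c'$ that can be written to begin with $z$ and end with $c'$. Hence it lies in $R_z\cap L_c$, which is impossible. So $v\mapsto\epsilon_v$ satisfies the formula.
\end{proof}

The next lemma is a form of the dichotomy for near subgroups \cite{FV,Feder}. We give a direct proof for our setting. Let $|w|_a$ denote the number of occurrences of the letter $a$ in $w$.

\begin{lma}\label{lma:B4}
A closed set $\CC$ that violates \textnormal{(B4)} is hard.
\end{lma}

\begin{proof}
Let $\mathcal G$ be the set of all $(G,C)\in\CC$ in which $G$ is a group. By (C2) it is closed under left and right translation of $C$. For $(G,C)\in\mathcal G$ let
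\[ N(G,C):=\{x\in G\mid \forall u,v\in G\colon uv\in C\Rightarrow uxv\in C\}. \]
This is a normal subgroup of $G$, and $C$ is a union of its cosets. Each coset is an intersection of translates of $C$. Let $d$ be the least common multiple of the exponents of all groups $G/N(G,C)$. Note that $d\mid\omega$. By mapping letters to powers of a single element we see that
\begin{equation}\label{eq:linear}
\parbox{0.85\textwidth}{linear congruences in the numbers $|w|_a$ for $a\notin\{\alpha,\beta\}$, modulo any divisor of $d$, can be expressed in $\Word(\CC)$.}
\end{equation}

Let $\mathcal P$ be the set of nonempty words $t$ over $\{x,y,z\}$ of length $1$ modulo $\omega$ that preserve $C$ for all $(G,C)\in\mathcal G$. It contains $x,y,z$ and is closed under substitution. The \emph{type} of $t$ is $(|t|_x,|t|_y,|t|_z)\in\Z_\omega^3$.

\emph{Case 1: for every prime $p\mid\omega$, the type of some $t\in\mathcal P$ has two entries that are not divisible by $p$.} We show that (B4) holds. Let $R$ be the set of all $r\in\Z_\omega$ for which some $t_r\in\mathcal P$ has type $(1,r,-r)$. The words $t_r(t_s,y,z)$ show that $R$ is an additive subgroup.

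Let $W\subseteq\Z_\omega^2$ consist of the pairs $(|t|_y,|t|_z)$ for $t\in\mathcal P$. It contains $(0,0)$, $(1,0)$, and $(0,1)$. Fix $p$ and the two entries $a,b$ given by the case assumption. By substitution, $W$ is closed under $(u,v)\mapsto au+bv$, and hence under multiplication by $a$ and by $b$. So it is closed under $(u,v)\mapsto\varepsilon(u+v)$, where $\varepsilon$ is the idempotent power of $ab$ in $\Z_\omega$. It follows that $\varepsilon\Z_\omega^2\subseteq W$, and thus $\varepsilon\in R$. Since $p\nmid\varepsilon$ and $p$ was arbitrary, $R=\Z_\omega$. Now
\[ \mu(x,y,z):=x\,t_{-1}(x^\omega,x^{-1}y,x^{-1}z) \]
is Mal'tsev on every subgroup of $Q$. It preserves $C$ for $(G,C)\in\mathcal G$ because $t_{-1}$ preserves every translate $x^{-1}C$.

\emph{Case 2: for some prime $p\mid\omega$, all types are $(1,0,0)$, $(0,1,0)$, or $(0,0,1)$ modulo $p$.} Since $x^ay^dz^d\in\mathcal P$ whenever $a+2d\equiv1\pmod\omega$, we have $p\mid d$. We reduce from the \np-complete problem positive 1-in-3 SAT \cite{Schaefer}.

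For each triple $\gamma$ of variables in the instance, take letters $x_\gamma,y_\gamma,z_\gamma$ that represent its three variables. Let $t_\gamma$ be the word obtained from $w$ by erasing all other letters. Require that $t_\gamma$ preserves $C$ for all $(G,C)\in\mathcal G$. This takes one constraint for each $(G,C)$ and each triple in $C^3$. By \eqref{eq:linear} we can also require that $t_\gamma$ has length $1$ modulo $d$, and that letters representing the same variable occur equally often modulo $p$.

A 1-in-3 assignment gives a solution in which each $t_\gamma$ is a single letter. Conversely, in any solution, appending a suitable power of $x_\gamma^d$ turns $t_\gamma$ into a member of $\mathcal P$ and does not change its type modulo $p$. So the numbers of occurrences modulo $p$ form a 1-in-3 assignment.
\end{proof}

\begin{lma}\label{lma:B3}
A closed set $\CC$ that violates \textnormal{(B3)} is hard.
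\end{lma}

\begin{proof}
By Lemma~\ref{lma:B4} we may assume (B4). Let $T,C,e,f,z,c$ witness the violation, and put $k:=z^\omega$ and $g:=cz^{-1}$. Then $ek=k$ and $eg=g=gk$. By (C2), applied to $k\preceq z$, there is $(T,C'')\in\CC$ with
\[ k\in C'',\qquad g\in C'',\qquad g^\omega\notin C''. \]
On the cyclic group $\gen g$ the word $\mu$ induces $xy^{-1}z$. So $C''\cap\gen g$ is a coset of a subgroup of some index $m>1$, and $g^j\in C''$ iff $j\equiv1\pmod m$. This subgroup is $N(\gen g,C''\cap\gen g)$. Hence \eqref{eq:linear} provides congruences modulo $m$.

We reduce from SAT, with the alphabet of Lemma~\ref{lma:B1}. For each variable $v$ require
\begin{equation}\label{eq:one}
|w|_v+|w|_{\neg v}\equiv1\pmod m.
\end{equation}
For each literal $\lambda$ impose $(T,C'')$ under the homomorphism $h_\lambda$ that sends $\lambda$ to $g$, $\beta$ to $k$, and all other letters to $e$. Impose each clause $X$ of the formula. If $\CC$ has left markers, require moreover $X$ before $\beta$.

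If the literals $\lambda_1,\dots,\lambda_n$ form a satisfying assignment, then $\alpha\lambda_1\cdots\lambda_n\beta$ is a solution. Conversely let $w$ be a solution, and let $j:=|w|_\lambda\ge1$. Then $h_\lambda(w)=g^j$ if $\lambda$ occurs before the first $\beta$, and $h_\lambda(w)=kg^j$ otherwise.

If $\CC$ has left markers, declare the literals that occur before the first $\beta$ to be true. If not, declare all literals in $w$ to be true. In the latter case $kg^j\in C''$ implies $g^j\in C''$, by Lemma~\ref{lma:nomarkers} with $l=kg^\omega$. So in both cases each true literal occurs $1$ modulo $m$ times. By \eqref{eq:one} no two true literals are opposite, and each clause contains a true literal.
\end{proof}

Lemmas~\ref{lma:derived}--\ref{lma:B3} and their duals give the following.

\begin{clr}\label{clr:hard}
If some descendant of a closed set $\CC$ is not balanced, then $\CC$ is hard.
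\end{clr}

We turn to the algorithm. In an instance of $\Solve(\CC)$ we may assume $T_i=\gen B(i)$ by (C1). Put $D_i:=C_i\cap e(i)T_if(i)$. Call $x\in e\gen B$ \emph{extendable} if $x(i)T_i$ meets $D_i$ for all $i\in Z$. This can be tested coordinatewise. Solutions are extendable. If $x,y\in e\gen B$, $y\leR x$, and $y$ is extendable, then so is $x$. For $g\in\gen B$ let
\[ B_g:=\{g\}\cup\{a\in B\mid g\preceq a\}. \]
Let \textbf{Suffix} be the left-right dual of the function \textbf{Prefix} in Algorithm~\ref{alg:prefix}.

\begin{algorithm}[ht]
\caption{Function \textbf{Prefix}.}\label{alg:prefix}
\begin{algorithmic}[1]
\Input an instance of $\Solve(\CC)$ with $T_i=\gen B(i)$ for $i\in Z$
\Output an extendable idempotent $g\in e\gen Be$ with $g\preceq y$ for all extendable $y$; failure if nothing is extendable
\State \textbf{if} $e$ is not extendable \textbf{then} fail
\State $g:=e$
\While{there are $a\in B$, $x\in\gen{B_g}$ with $g\not\preceq a$ and $gxa$ extendable}\label{line:search}
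\State $g:=(gxae)^\omega$
\EndWhile
\State\Return $g$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Solves $\Solve(\CC)$ if all descendants of $\CC$ are balanced.}\label{alg:solve}
\begin{algorithmic}[1]
\Input $B,e,f,Z$, and $(T_i,C_i)$ for $i\in Z$
\Output a solution if there is one, false otherwise
\State \textbf{if} $Z=\emptyset$ \textbf{then return} $ef$
\Repeat
\State $T_i:=\gen B(i)$ and $C_i:=C_i\cap T_i$ for $i\in Z$
\State $g:=\textbf{Prefix}$, $h:=\textbf{Suffix}$; \textbf{if} either fails \textbf{then return} false
\State $B:=\{a\in B\mid g\preceq a\text{ and }h\preceq a\}$\label{line:shrink}
\State \textbf{if} $\{e,f\}\not\subseteq B$ \textbf{then return} false
\Until{line~\ref{line:shrink} leaves $B$ unchanged}
\State $k:=(gh)^\omega$
\State\Return a solution in $k\gen Bk$ if there is one, false otherwise\label{line:group}
\end{algorithmic}
\end{algorithm}

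\begin{thm}\label{thm:solve}
If all descendants of a closed set $\CC$ are balanced, then Algorithm~\ref{alg:solve} solves $\Solve(\CC)$ and can be implemented in polynomial time.
\end{thm}

\begin{proof}
\emph{Correctness of Algorithm~\ref{alg:prefix}.}
Since $(gxae)^\omega\gR gxa$, the element $g$ remains an extendable idempotent of $e\gen Be$. In each round it descends in the $\mathcal J$-order, strictly so in some coordinate. Hence there are at most $n|Q|$ rounds.

Assume that $g\not\preceq y$ for an extendable $y$. Write $y$ as a product over $B$ that begins with $e$, and let $a$ be the first factor with $g\not\preceq a$. The product $x$ of the preceding factors lies in $\gen{B_g}$, and $xa$ is extendable. So is the idempotent $g':=(xae)^\omega$, as $g'\gR xa$. By (B1), $gg'$ is extendable, and $gg'\gR gxa$. Hence the loop does not stop at this $g$.

\emph{Correctness of Algorithm~\ref{alg:solve}.}
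Every solution $z$ satisfies $g\preceq z$ and $h\preceq z$. So line~\ref{line:shrink} only removes generators that cannot occur in a product that is a solution. When the loop ends, $g,h\preceq x$ for all $x\in\gen B$. Thus $k\in R_g\cap L_h$, and $k\gen Bk$ is a group contained in $e\gen Bf$. It remains to prove that
\begin{equation}\label{eq:ingroup}
\text{if there is a solution $z$, then there is one in }k\gen Bk.
\end{equation}
Put
\[ y:=h(fz)^\omega\quad\text{and}\quad z':=(kyz^{-1})^\omega z. \]
Then $y\gJ k$, $y\leL z$, and $z'\gR k$. So $z'k\in k\gen Bk$. We show that $z'k$ is a solution.

Fix $i\in Z$ and suppress it from the notation. The sets $gT$, $Th$, and $T(fz)^\omega$ meet $D$, the last one in $z$. By the dual of (B1), also $Ty$ meets $D$. Since $g,h,y\preceq x$ for all $x\in T$, it follows that $D$ meets each of $R_k$, $L_k$, and $L_y$. By (B2) there are
\[ c\in D\cap R_k\cap L_y\quad\text{and}\quad c'\in D\cap H_k. \]
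We have $c\gH ky$, and therefore $cz^{-1}\gH kyz^{-1}$. Since $c\leL z$, condition (B3) gives $z'=(cz^{-1})^\omega z\in D$. Next $c'\gR z'$, and $(z')^{-1}c'\in H_k$. So the dual of (B3) gives $z'k=z'((z')^{-1}c')^\omega\in D$. This proves \eqref{eq:ingroup}.

\emph{Complexity.}
Line~\ref{line:group} of Algorithm~\ref{alg:solve} takes polynomial time. Indeed, Lemma~\ref{lma:generators} for a digraph with one vertex gives generators of $k\gen Bk$, and Lemma~\ref{lma:maltsev} applies by (C1) and (B4). The repeat loop runs at most $|B|$ times. By symmetry it remains to implement the search in line~\ref{line:search} of Algorithm~\ref{alg:prefix} for a fixed $a$.

First assume that $\CC$ has no left markers, and that $gxa$ is extendable. In a fixed coordinate from $Z$ choose $d\in D\cap gxaT$. Then $l:=(gad)^\omega\gL d$, and $ld\in D\cap gaT$ by Lemma~\ref{lma:nomarkers}. So $ga$ is extendable, and it suffices to test $x=g$.

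Now assume that $\CC$ has left markers. After multiplying by copies of $g$ on the left, we may assume that $x$ ends in a product $v$ of $|Q|$ elements of $B_g$. Then $v$ is a group element, and $gx\in g\gen{B_g}v^\omega$. For each of the polynomially many choices of $v$ we solve the following instance of $\Solve(\CC^\to)$ recursively. Its generators are $B_g\cup\{v^\omega\}$, and its idempotents are $g$ and $v^\omega$. Its constrained coordinates are $Z':=\{i\in Z\mid g(i)\not\preceq a(i)\}$, with constraints
\[ \bigl(\gen{B_g}(i),\ \{s\in\gen{B_g}(i)\mid s\,a(i)T_if(i)\cap C_i\neq\emptyset\}\bigr). \]
For $i\in Z\setminus Z'$ no condition is needed, since $(gxa)(i)\gR g(i)$ and $g$ is extendable. So the solutions are exactly the elements $x\in g\gen{B_g}v^\omega$ for which $gxa$ is extendable.

For $i\in Z'$ we have $a(i)\notin\gen{B_g}(i)$. Hence $\max_{i\in Z}|\gen B(i)|$, taken to be $0$ if $Z=\emptyset$, drops in each recursive call. The depth of the recursion is therefore at most $|Q|$. Each call concerns a descendant of $\CC$, has at most two generators more than its parent, and makes polynomially many further calls. So the total time is polynomial.
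\end{proof}

\section{Arbitrary semigroups}\label{sec:general}

Let $S$ be any finite semigroup and $E$ its set of idempotents. We first show that $\smp(S)$ is \np-hard unless
\begin{equation}\label{eq:star}\tag{$*$}
s^{\omega+1}t=st=st^{\omega+1}\quad\text{for all }s\in ES,\ t\in SE.
\end{equation}
Note that \eqref{eq:star} implies that $ESE$ consists of group elements. As $ESE$ contains all regular elements and all local submonoids, $S$ is then in $\DS$ and locally in $\DS$.

\begin{lma}\label{lma:star}
If $S$ violates \eqref{eq:star}, then $\smp(S)$ is \np-hard.
\end{lma}

\begin{proof}
By Theorem~\ref{thm:steindl}(1) we may assume that $ESE$ consists of group elements. So $S\in\DS$. By symmetry we may assume that there are $e,f\in E$, $s\in eS$, and $t\in Sf$ such that $b:=st$ satisfies $s^\omega b\ne b$. Since $se=(se)^{\omega+1}=s^\omega se$, we have
\begin{equation}\label{eq:dead}
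b\notin seS^1,\quad\text{and in particular}\quad b\notin ssS^1.
\end{equation}
Both $b$ and $s^\omega b$ lie in $eSf$, and they are $\mathcal L$-related by Lemma~\ref{lma:ds}. So $l_1:=b^\omega e$ and $l_2:=(s^\omega b)^\omega e$ lie in $eSe$ and satisfy $l_il_j=l_i$. They are distinct, because $l_1b=b$ while $l_2b\in s^\omega S$. It follows that $l_1\ne e$. Therefore one coordinate with entries $l_1,l_2,e$ and target $l_1$ expresses a condition ``$X$ before $Y$'' on products of generators.

We reduce from SAT with variables $v_1,\dots,v_n$. Take two generators $v_j,\neg v_j$ of \emph{stage} $j$ for each $j\in[n]$, and one generator $\#$ of stage $n+1$. For $j\in[n+1]$ require stage $j$ before all higher stages. For each clause $X$ require $X$ before $\#$. For each $j\in[n]$ add a coordinate with target $b$ in which a generator of stage $r$ has the entry
\[ e\ \text{ if }r<j,\qquad s\ \text{ if }r=j,\qquad t\ \text{ if }r=j+1,\qquad f\ \text{ if }r>j+1. \]
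If the literals $\lambda_1,\dots,\lambda_n$ form a satisfying assignment, then $\lambda_1\cdots\lambda_n\#$ is the target.

Conversely consider any product that equals the target. It begins with stage $1$. For $j\le n$, the first factor of stage $j$ is preceded only by lower stages and is not the last factor. By \eqref{eq:dead} the next factor has a higher stage. By the order conditions it is the first factor of stage $j+1$. Thus the product begins with $\lambda_1\cdots\lambda_n\#$ for some $\lambda_j\in\{v_j,\neg v_j\}$, and these literals satisfy all clauses.
\end{proof}

From now on assume \eqref{eq:star}. Let $I:=SES$ and
\[ U:=\begin{cases}\{1\}&\text{if $SE$ consists of group elements,}\\ I&\text{otherwise.}\end{cases} \]
Define $V$ in the same way with $ES$ in place of $SE$. Since $I$ is an ideal,
\[ x\sim y\quad\text{iff}\quad pxq=pyq\ \text{ for all }p\in U,\ q\in V \]
defines a congruence on $S$. Let $Q:=S/{\sim}$. Let $\CC_S$ consist of the constraints $(T,\emptyset)$ and
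\[ \bigl(T,\ \{x/{\sim}\in T\mid pxq=b\}\bigr)\qquad\text{for }T\le Q,\ p\in U,\ q\in V,\ b\in S. \]

\begin{lma}\label{lma:quotient}
The ideal of $Q$ generated by its idempotents consists of group elements, and $\CC_S$ is closed.
\end{lma}

\begin{proof}
Idempotents of $Q$ lift to $S$, so this ideal is the image of $I$. Let $y\in I$, say $y=ts$ with $t\in SE$ and $s\in ES$. Then $t\sim t^{\omega+1}$. This is clear if $U=\{1\}$. If $U=I$, it follows from \eqref{eq:star} because every $p\in I$ has a right factor in $ES$. Dually $s\sim s^{\omega+1}$. Hence $y\sim t^{\omega+1}s^{\omega+1}$, which is in $ESE$ and thus a group element.

Condition (C1) is clear. By symmetry it suffices to check the first half of (C2) for the constraint given by $p,q,b$. We identify elements of $Q$ with representatives in $S$. If $U=I$, replace $p$ by $pt$. Let $U=\{1\}$. Since $e\preceq t$ in $Q$, there is $t'\in S$ with $t'te\sim e$. For $x\in eT$ we then have $t'txq=xq$. So $txq=b$ iff $xq=t'b$ and $tt'b=b$. This is again a constraint in $\CC_S$, possibly the empty one.
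\end{proof}

\begin{dfn}\label{dfn:tame}
A finite semigroup $S$ is \emph{tame} if it satisfies \eqref{eq:star} and all descendants of $\CC_S$ are balanced.
\end{dfn}

The descendants can be listed effectively. For (B4) only the finitely many ternary term functions of $Q$ need to be inspected. So tameness is decidable.

\begin{exm}\label{exm:singletons}
Assume that $I$ consists of group elements. Then $Q=S$, and the sets in $\CC_S$ have at most one element. Thus $\CC_S$ is balanced: for (B1) note that $gb=g'b=b$ implies $gg'b=b$, conditions (B2) and (B3) are trivial, and for (B4) take $xy^{-1}z$. If $\CC_S$ has no markers, then $S$ is tame.

For commutative $S$, condition \eqref{eq:star} says that $I$ is a Clifford semigroup, and there are no markers. So in this case tameness is the criterion of \cite{BKMS}.
\end{exm}

\begin{lma}\label{lma:tame}
If $S$ is tame, then $\smp(S)$ is in \polyt.
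\end{lma}

\begin{proof}
Let $A\subseteq S^n$, $b\in S^n$, and $\ell:=|S|$. First compare $b$ with all products of at most $4\ell$ generators. Any longer product has the form $pxq$ with the following properties. The tuple $p$ is a product of $\ell$ generators if $U=I$, and $p=1$ otherwise. The same holds for $q$ and $V$. The product $x$ begins with a product $u$ of $\ell$ generators and ends with a product $v$ of $\ell$ generators. By Lemma~\ref{lma:quotient} we have $x\sim u^\omega xv^\omega$.

For each of the polynomially many choices of $p,q,u,v$, form an instance of $\Solve(\CC_S)$. Its generators are the images of $A\cup\{u^\omega,v^\omega\}$ in $Q^n$, and its idempotents are the images of $u^\omega$ and $v^\omega$. Its constraints are $p(i)x(i)q(i)=b(i)$ for $i\in[n]$. A solution of any of these instances shows $b\in\gen A$. Conversely, every long product that equals $b$ gives a solution of one of them. Now apply Theorem~\ref{thm:solve}.
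\end{proof}

\begin{lma}\label{lma:wild}
If $S$ satisfies \eqref{eq:star} and is not tame, then $\smp(S)$ is \np-hard.
\end{lma}

\begin{proof}
If $U=I$, fix $e\in E$ and $x\in Se$ such that $x$ is not a group element. Then $x$ is not regular. We note that
\begin{equation}\label{eq:start}
\text{a product in $x$ and $e$ equals $x$ iff it has the form }xe\cdots e.
\end{equation}
Indeed, a first factor $e$ would give $x\in eSe$, and a second occurrence of $x$ would give $x\in xS^1x$.

Next we claim that $S$ has idempotents $e_0\neq e_1$ with $e_0\in e_1Se_1$. If $U=I$, take $(ex)^\omega$ and $e$. These are distinct, since otherwise $x\gL e$ would be regular. The case $V=I$ is dual. If $U=V=\{1\}$, then $Q=S$, and $\CC_S$ has markers by Lemma~\ref{lma:quotient} and Example~\ref{exm:singletons}. Markers provide such idempotents.

By Corollary~\ref{clr:hard} it suffices to reduce $\Word(\CC_S)$ to $\smp(S)$. Consider an instance in which no clause contains $\alpha$ or $\beta$. Lift each $h_i$ to $S$ so that $h_i(\alpha)$ and $h_i(\beta)$ remain idempotent. An instance with an empty constraint is negative. So let the $i$-th constraint be $p_ih_i(w)q_i=b_i$. If $U=\{1\}$, we may also assume
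\begin{equation}\label{eq:alpha}
h_i(\alpha)b_i=b_i\quad\text{for all }i,
\end{equation}
since otherwise the instance is negative. We assume the dual statement if $V=\{1\}$.

Take one generator for each letter $a$. In coordinate $i$ its entry is $h_i(a)$, and the target is $b_i$. For each clause $X$ add a coordinate with target $e_0$, in which the letters of $X$ have the entry $e_0$ and all other generators have the entry $e_1$.

If $U=I$, add a generator $\alpha'$ with entry $p_ih_i(\alpha)$ in coordinate $i$. Add also a coordinate with target $x$, in which $\alpha'$ has the entry $x$ and all other generators have the entry $e$. If $V=I$, add dually a generator $\beta'$ with entries $h_i(\beta)q_i$ and one more coordinate.

A solution $w$ gives a product that equals the target: replace its first letter by $\alpha'$ and its last letter by $\beta'$, whenever these generators exist. Conversely consider a product that equals the target. If $U=I$, then by \eqref{eq:start} it contains $\alpha'$ exactly once, as its first factor. If $U=\{1\}$, then multiplying by $\alpha$ on the left does not change the product, by \eqref{eq:alpha} and the choice of the additional coordinates. So we may assume that it begins with $\alpha$. The same reasoning applies at the right end. Removing the primes yields a solution $w\in\alpha\Sigma^*\beta$.
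\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Combine Lemmas~\ref{lma:star}, \ref{lma:tame}, and~\ref{lma:wild}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clr:trichotomy}]
Local submonoids of a regular semigroup are regular, and completely regular semigroups are locally in $\DS$. So the assertions follow from Theorems~\ref{thm:dichotomy}, \ref{thm:upper}, and~\ref{thm:steindl}(2).
\end{proof}

\section{Conclusion}

If $\polyt\ne\np$, then the finite semigroups with tractable \smp{} are exactly the tame ones, and no finite semigroup has an \np-intermediate \smp. For the full trichotomy it remains to put $\smp(S)$ into \np{} when $S$ is locally in $\DS$ and has both a nonsolvable subgroup and a nonregular local submonoid. For monoids in $\mathbf{DO}$ this follows from \cite{FK}. By Theorem~\ref{thm:short} and \eqref{eq:dav}, a positive answer to the following question would settle all remaining cases.

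\begin{prm}\label{prm:dav}
Let $G$ be a finite nonabelian simple group. Is $\Dav(G^n)$ bounded by a polynomial in $n$?
\end{prm}

For bands, tractability is described by two quasiidentities \cite{Bands}. Our criterion is effective, but it involves a recursion.

\begin{prm}
Is there a bound, independent of $S$, on the number of steps in Definition~\ref{dfn:derived} that are needed to decide whether $S$ is tame?
\end{prm}

\begin{thebibliography}{99}

\bibitem{Almeida} J.~Almeida, \emph{Finite Semigroups and Universal Algebra}, World Scientific, 1994.

\bibitem{BS} L.~Babai and E.~Szemer\'edi, \emph{On the complexity of matrix group problems I}, Proc. 25th FOCS (1984), 229--240.

\bibitem{BD} A.~Bulatov and V.~Dalmau, \emph{A simple algorithm for Mal'tsev constraints}, SIAM J. Comput. 36 (2006), 16--27.

\bibitem{BKMS} A.~Bulatov, M.~Kozik, P.~Mayr, and M.~Steindl, \emph{The subpower membership problem for semigroups}, Internat. J. Algebra Comput. 26 (2016), 1435--1451.

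\bibitem{Feder} T.~Feder, \emph{Constraint satisfaction on finite groups with near subgroups}, Electronic Colloquium on Computational Complexity, TR05-005.

\bibitem{FV} T.~Feder and M.~Y.~Vardi, \emph{The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory}, SIAM J. Comput. 28 (1998), 57--104.

\bibitem{FK} L.~Fleischer and M.~Kufleitner, \emph{The intersection problem for finite monoids}, Proc. STACS 2018; arXiv:1711.08717.

\bibitem{FHL} M.~Furst, J.~Hopcroft, and E.~Luks, \emph{Polynomial-time algorithms for permutation groups}, Proc. 21st FOCS (1980), 36--41.

\bibitem{GJM} N.~K.~Godara, R.~Joshi, and E.~Mazumdar, \emph{Combinatorial invariants for certain classes of non-abelian groups}, arXiv:2408.13558.

\bibitem{Howie} J.~M.~Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{McD} C.~McDiarmid, \emph{Clutter percolation and random graphs}, Math. Programming Stud. 13 (1980), 17--25.

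\bibitem{Olson} J.~E.~Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory 1 (1969), 8--10.

\bibitem{Schaefer} T.~J.~Schaefer, \emph{The complexity of satisfiability problems}, Proc. 10th STOC (1978), 216--226.

\bibitem{Bands} M.~Steindl, \emph{The subpower membership problem for bands}, J. Algebra 489 (2017); numbering as in arXiv:1604.01014.

\bibitem{Pspace} M.~Steindl, \emph{On semigroups with PSPACE-complete subpower membership problem}, J. Aust. Math. Soc. 106 (2019); numbering as in arXiv:1604.01757.

\end{thebibliography}

\end{document}
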